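\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cb}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hor}{hor}

\title{Stable Dirac transversals and a strict model\\ for deformations of Dirac structures}
\author{Claude}
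\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Dirac transversals of a Dirac structure $M$ define differential graded Lie algebras which are known to be $L_\infty$-isomorphic, but a Dirac transversal need not exist. We prove that, in an arbitrary Courant algebroid, one always exists after pulling back to a neighbourhood of the zero section of $M^*$, and that the resulting differential Gerstenhaber algebra is independent of choices. The algebra of every Dirac transversal of $M$ embeds in it by a strict quasi-isomorphism, and the canonical $L_\infty$-isomorphisms of Gualtieri, Matviichuk and Scott factor through it. The strict comparison extends to Morita equivalences with contractible fibres. As applications, we show that $M\times T\RR^N$ has a Dirac transversal for large $N$, and that every quasi-Poisson groupoid is Morita equivalent to a Poisson groupoid.
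\end{abstract}

\section{Introduction}

A deformation problem determines its controlling differential graded Lie algebra (DGLA) only up to homotopy. The algebras supplied by geometry usually depend on auxiliary choices. Comparing two of them, or even writing one down, may then require brackets and morphisms of higher arity. It is natural to ask when these higher terms can be removed without leaving the geometric setting in which the problem was posed.

We study this question for a Dirac structure $M$ in a Courant algebroid $E$ over a manifold $X$. A \emph{transversal} of $M$ is a complementary Lagrangian subbundle $L$. It equips the shifted de Rham complex of $M$ with a cubic $L_\infty$ structure $\Omega_M^L$, which controls the deformations of $M$ \cite{Roy1,FrZa}. If $L$ is itself Dirac, the ternary bracket vanishes and $\Omega_M^L$ is the differential Gerstenhaber algebra of the Lie bialgebroid $(M,L)$ of Liu, Weinstein and Xu \cite{LWX}.

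For exact $E$, Gualtieri, Matviichuk and Scott \cite{GMS} constructed a canonical $L_\infty$-isomorphism
\[
T_L^{L'}:\Omega_M^L\longrightarrow\Omega_M^{L'}
\]
for any two transversals. Uniqueness up to isomorphism also goes back to \v{S}evera \cite{Sev}; see \cite{BCSX}. Using the work of Cattaneo and Sch\"atz \cite{CaSch}, Tortorella \cite{Tor} extended the theorem to all Courant and Courant--Jacobi algebroids. Cueca and Schnitzer \cite{CuSch} extended it to Lagrangian $NQ$-submanifolds. In each of these results the comparison map has higher components, and the algebras have higher brackets unless an involutive transversal is available. Often none is. Ariel, Rubio and Zambon \cite{ARZ} recently gave a cohomological obstruction and many examples, including the diagonal in $\mathfrak g\oplus\overline{\mathfrak g}$ for compact semisimple $\mathfrak g$.

Our main result removes both the higher brackets and the higher components. We write $f^!$ for pull-back along a submersion.

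\begin{theorem*}
Let $M$ be a Dirac structure in any Courant algebroid over $X$, and let $p:M^*\to X$ be the projection.
\begin{enumerate}
\item[(i)] Near the zero section, $p^!M$ has a Dirac transversal $K$. The germs along $X$ of elements of $\Omega^K_{p^!M}$ form a differential Gerstenhaber algebra $\GG(M)$, which up to isomorphism is independent of the choices made in constructing $K$.
\item[(ii)] For every transversal $L$ of $M$ there are $L_\infty$-quasi-isomorphisms
\[
j_L:\Omega_M^L\to\GG(M),\qquad r_L:\GG(M)\to\Omega_M^L,
\]
such that $r_{L'}\circ j_L=T_L^{L'}$ for all $L,L'$.
\item[(iii)] If $L$ is Dirac, then $j_L$ is a strict embedding of differential Gerstenhaber algebras. More generally, $\Omega_M^L$ then embeds strictly and quasi-isomorphically in $\GG(f^!M)$, for every surjective submersion $f:X'\to X$ with contractible fibres.
\end{enumerate}
\end{theorem*}

Thus the DGLAs compared in \cite{GMS} are all subalgebras of a single algebra of the same kind, each inclusion is a quasi-isomorphism, and the ambient algebra exists even when $M$ has no Dirac transversal. Part (i) is proved in Theorems~\ref{thm:exist} and~\ref{thm:unique}, and parts (ii) and (iii) in Theorems~\ref{thm:strict} and~\ref{thm:factor}. General rectification arguments also replace $L_\infty$ algebras by DGLAs, but they produce cobar constructions. Here the model comes from a Lie bialgebroid on a finite-dimensional manifold, and the embeddings are pull-backs of forms along Lie algebroid morphisms.

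Part (i) also solves the stable form of the complement problem of \cite{ARZ}. By Theorem~\ref{thm:stable},
\[
M\times T\RR^N\subset E\times\TT\RR^N
\]
has a Dirac transversal whenever $N\ge\rk M+2\dim X$. The number of extra dimensions used in (i), namely $\rk M$, is asymptotically optimal: Theorem~\ref{thm:sharp} gives examples of every rank $r$ which require more than $r-\sqrt{6r}$.

The method is modelled on the spray construction of symplectic realizations by Crainic and M\u{a}rcu\c{t} \cite{CrMa} and on its Dirac version by Frejlich and M\u{a}rcu\c{t} \cite{FrMa}. Our spray takes values in a transversal which need not be involutive. Flows of inner Courant automorphisms and Moser arguments are used much as in \cite{BLM}. Over a point, the idea of obtaining a Lie bialgebroid by adding parameters is familiar from dynamical $r$-matrices \cite{LiuXu,AM}; Parmentier and Pujol \cite{PP} treat Lie quasi-bialgebras compatible with a reductive decomposition. Strict models of Fedosov type are known for Lie pairs \cite{BSX}. Morita invariance up to homotopy of shifted Poisson structures is studied in \cite{BCLX,Pri}.

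Section~\ref{sec:prelim} fixes notation and explains the idea in the Poisson case. Section~\ref{sec:construction} constructs $\GG(M)$ and the strict embeddings, and Section~\ref{sec:compare} relates them to the maps $T_L^{L'}$. Section~\ref{sec:examples} contains the applications. Throughout, we work with real smooth structures and $M$ is involutive. The complex and curved cases considered in \cite{GMS} are not addressed.

\section{Notation and Motivation}\label{sec:prelim}

\subsection{Dirac structures and dg Gerstenhaber algebras}

Let $E\to X$ be a Courant algebroid with pairing $\ip{\cdot,\cdot}$, anchor $a$ and bracket $\cb{\cdot,\cdot}$. We normalize the pairing by $\cb{e,e'}+\cb{e',e}=a^*d\ip{e,e'}$, so that
\begin{equation}\label{eq:leibniz}
\cb{ge,e'}=g\cb{e,e'}-(a(e')g)\,e+\ip{e,e'}\,a^*dg,\qquad g\in C^\infty(X).
\end{equation}
The standard Courant algebroid $TZ\oplus T^*Z$ of a manifold $Z$ is denoted by $\TT Z$.

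Let $M\subset E$ be a Dirac structure, with de Rham complex $\Omega_M=\Gamma(\wedge M^*)$. The pairing identifies a transversal $L$ with $M^*$, and we write $\sigma_L:M^*\to L\subset E$ for the resulting map. For two transversals, $\sigma_{L'}-\sigma_L$ is a skew map $M^*\to M$. In this way the transversals form a nonempty affine space over $\Gamma(\wedge^2M)$.

The $L_\infty$ structure $\Omega_M^L$ consists of three symmetric brackets $m_1,m_2,m_3$ on $\Omega_M[2]$, each a derivation of the wedge product in every argument \cite{Roy1,FrZa}. Up to universal signs, $m_1$ is $d_M$, and the only other nonzero values on functions $g$ and $1$-forms $\xi,\eta,\zeta\in\Omega^1_M=\Gamma(L)$ are
\begin{equation}\label{eq:brackets}
m_2(\xi,g)=a(\xi)g,\qquad
m_2(\xi,\eta)=\ip{\cb{\xi,\eta},\cdot}\big|_M,\qquad
m_3(\xi,\eta,\zeta)=\ip{\cb{\xi,\eta},\zeta}.
\end{equation}
In particular $m_3=0$ exactly when $L$ is Dirac, and then $\Omega_M^L$ is a differential Gerstenhaber algebra.

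\begin{definition}
A map between two such algebras is \textbf{strict} if it is a morphism of graded algebras commuting with every $m_k$.
\end{definition}

To check that pull-back along a Lie algebroid morphism is strict, it is enough to check that it respects the three expressions in \eqref{eq:brackets}.

\subsection{Main motivating idea}

Take $M=TX\subset\TT X$. Its Dirac transversals are the graphs of Poisson structures $\pi$, and the associated algebra is $\Omega(X)$ with the Koszul bracket of $\pi$. Every $\pi$ has a symplectic realization $p:(Y,\omega)\to(X,\pi)$ containing $X$ as a Lagrangian section. Pull-back by the Poisson map $p$ preserves Koszul brackets. By Weinstein's neighbourhood theorem, the germ of $(Y,\omega)$ along $X$ does not depend on $\pi$. Hence all Koszul algebras of $X$ embed strictly in the Koszul algebra of the germ of $T^*X$.

In the construction of \cite{CrMa}, the graph of $\omega$ is the image of $TY$ under the flow of a section of $\TT Y$. This suggests a way to find a Dirac transversal without solving a Maurer--Cartan equation: enlarge the base, and move $M$ off itself by an automorphism. The image is automatically involutive, so only transversality has to be checked.

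\subsection{$L_\infty$ structures and morphisms}

We recall the maps $T_L^{L'}$. The following proposition is known \cite{GMS,CaSch,Tor}; we include a proof to fix the form in which it will be used.

\begin{proposition}\label{prop:T}
To each $\eps\in\Gamma(\wedge^2M)$ there corresponds a coderivation $R_\eps$ of $S(\Omega_M[2])$ with the following properties.
\begin{enumerate}
\item[(a)] If $L'$ is obtained from $L$ by adding $\eps$, then $T_L^{L'}=e^{-R_\eps}$ is an $L_\infty$-isomorphism $\Omega_M^L\to\Omega_M^{L'}$ with linear part the identity.
\item[(b)] $T_{L'}^{L''}T_L^{L'}=T_L^{L''}$.
\item[(c)] If a bundle map $\phi:M_1\to M_2$, covering any smooth map, sends $\eps_1$ to $\eps_2$ pointwise, then $\phi^*e^{-R_{\eps_2}}=e^{-R_{\eps_1}}\phi^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{Roy}, $E$ determines a graded Poisson algebra $\mathcal C$ with $\mathcal C^0=C^\infty(X)$ and $\mathcal C^1=\Gamma(E)$, together with an element $\Theta\in\mathcal C^3$ whose derived bracket is $\cb{\cdot,\cdot}$. The splitting $E=M\oplus L$ identifies $\mathcal C$ with the functions on $T^*[2]M[1]$. This makes $\Omega_M$ an abelian subalgebra of $\mathcal C$, and restriction to the zero section gives a projection $P:\mathcal C\to\Omega_M$. Its kernel is closed under the bracket and contains $\Theta$ and $\eps$.

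For $h\in\ker P$, let $D_h$ be the coderivation with Taylor coefficients
\[
P\{\cdots\{\{h,\alpha_1\},\alpha_2\},\dots,\alpha_k\}.
\]
Voronov's theorem \cite{Vor} states that $h\mapsto D_h$ is a morphism of graded Lie algebras. The codifferential of $\Omega_M^L$ is $Q_L=D_\Theta$. Put $R_\eps=D_\eps$. Its only Taylor coefficient is binary. This coefficient is the $C^\infty(X)$-bilinear biderivation whose value on $1$-forms is, up to a universal sign, $\eps(\xi,\eta)$. Hence $R_\eps$ is independent of $L$, and (c) holds.

We fix the sign in the action of $\Gamma(\wedge^2M)$ on transversals so that $L'=e^{\ad_\eps}L$, where $\ad_\eps=\{\eps,\cdot\}$. This operator is locally nilpotent. The Poisson automorphism $e^{\ad_\eps}$ fixes $M$ and carries the splitting $M\oplus L$ to $M\oplus L'$. Therefore
\[
Q_{L'}=D_{e^{-\ad_\eps}\Theta}=e^{-R_\eps}Q_Le^{R_\eps},
\]
which is (a). Finally, $R_\eps$ is linear in $\eps$ and $[R_\eps,R_{\eps'}]=D_{\{\eps,\eps'\}}=0$, which gives (b).
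\end{proof}

Up to conventions for signs and for the pairing, $R_\eps$ is the coderivation of the same name in \cite{GMS}.

\subsection{Pull-backs}

Let $f:Z\to X$ be a submersion and $f^!E$ the pull-back Courant algebroid \cite{LBM}. Where $f$ is a projection $X\times F\to X$, we have $f^!E=E\times\TT F$, and all the following statements can be read off from this local form.

The vertical bundle $V_f=\ker Tf$ is an isotropic subbundle of $f^!E$, and $V_f^\perp=E\times_{TX}TZ$. Let $\varpi_f:V_f^\perp\to E$ be the projection; its kernel is $V_f$. A Dirac structure $D\subset E$ pulls back to the Dirac structure $f^!D=\varpi_f^{-1}(D)$. Pull-back is compatible with composition of submersions. A section $s$ of $V_f^\perp$ \emph{projects to} $e\in\Gamma(E)$ if $\varpi_f\circ s=e\circ f$. We have:
\begin{enumerate}
\item[(P)] If $s,s'$ project to $e,e'$, then $\cb{s,s'}$ projects to $\cb{e,e'}$, the vector field $a(s)$ is $f$-related to $a(e)$, and $\ip{s,s'}=f^*\ip{e,e'}$.
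\end{enumerate}
In particular $\varpi_f:f^!M\to M$ is a Lie algebroid morphism. We write $f^*:\Omega_M\to\Omega_{f^!M}$ for the induced map. By a theorem of Crainic \cite[Theorem 2]{Cr}, $f^*$ is a quasi-isomorphism if $f$ is surjective with contractible fibres.

Let $K$ be a transversal of $f^!M$. Since $K\cap V_f=0$, the intersection $K\cap V_f^\perp$ is a subbundle of rank $\rk M$. At each point, $\varpi_f$ maps it isomorphically onto a Lagrangian complement of $M$.

\begin{definition}
The transversal $K$ \textbf{lies over} $L$ if $\varpi_f(K\cap V_f^\perp)=L$ at every point.
\end{definition}

Changing $K$ by $\eps$ changes $\varpi_f(K\cap V_f^\perp)$ by $(\wedge^2\varpi_f)\eps$. So lying over $L$ is a pointwise affine condition. Locally it is satisfied by $L\times T^*F$, and a partition of unity gives a global transversal lying over $L$.

\begin{lemma}\label{lem:over}
If $K$ lies over $L$, then $f^*:\Omega_M^L\to\Omega^K_{f^!M}$ is strict.
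\end{lemma}

\begin{proof}
For $\xi\in\Gamma(L)$, let $\wt\xi$ be the unique section of $K\cap V_f^\perp$ projecting to $\xi$. Then $\ip{\wt\xi,s}=\ip{\xi,\varpi_fs}$ for $s\in f^!M$, so $\wt\xi$ is the $1$-form $f^*\xi$. By (P), $f^*$ respects each expression in \eqref{eq:brackets}.
\end{proof}

\section{Construction of Dirac transversals and strict morphisms}\label{sec:construction}

\subsection{Flows near the zero section}

Let $Y$ be the total space of $p:M^*\to X$, and regard $X$ as the zero section. Put
\[
\EE=p^!E,\qquad \MM=p^!M,\qquad V=V_p,\qquad N=a^*(\operatorname{Ann}TX)\subset\EE|_X.
\]
Along $X$ we have $V=M^*$ and $N=V^*$, and $\varpi_p$ identifies $V^\perp\cap N^\perp$ with $E$. This gives canonical decompositions
\begin{equation}\label{eq:decomp}
\EE|_X=E\oplus V\oplus N,\qquad \MM|_X=M\oplus V,\qquad N^\perp=E\oplus N.
\end{equation}
From now on, sections, subbundles and automorphisms of $\EE$ are germs along $X$. Let $\nn$ be the space of sections of $\EE$ vanishing on $X$.

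A smooth family $\Phi_u$, $u\in[0,1]$, of Courant automorphisms is \emph{generated} by sections $\nu_u$ if
\[
\partial_u\Phi_u^*s=\Phi_u^*\cb{\nu_u,s}
\]
for all sections $s$. Since $\cb{\nu,\cdot}$ is an infinitesimal Courant automorphism, every smooth family $\nu_u\in\nn$ generates a family with $\Phi_0=1$, its \emph{flow}. The flow exists near $X$ for all $u\in[0,1]$ because $a(\nu_u)$ vanishes on $X$. It preserves any subbundle whose sections are preserved by the operators $\cb{\nu_u,\cdot}$. In particular, a Dirac structure is preserved by flows of its own sections. We write $\exp\lambda$ for the time-one flow of a fixed $\lambda\in\nn$.

Call a family $\Phi_u$ \emph{inner} if it fixes each point of $X$ and is generated by elements of $\nn$. We do not require $\Phi_0=1$.

\begin{lemma}\label{lem:inner}
If $\Phi_u,\Phi'_u$ are inner families generated by $\nu_u,\nu'_u$, then $\Phi_u\Phi_u'$ and $\Phi_u^{-1}\Phi'_u$ are inner, generated by $\nu_u+(\Phi_u)_*\nu'_u$ and $\Phi_u^*(\nu'_u-\nu_u)$ respectively. If $\lambda_u\in\nn$ is a smooth family, then $u\mapsto\exp\lambda_u$ is inner.
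\end{lemma}

\begin{proof}
The first two statements follow from the product rule. For the last, put $U_t=(\exp t\lambda_u)^*$. Differentiating $\partial_tU_t=\cb{\lambda_u,U_t(\cdot)}$ in $u$ gives
\[
\partial_t\big(U_t^{-1}\partial_uU_t\big)=\cb{U_t^{-1}\partial_u\lambda_u,\cdot}.
\]
Hence $\exp\lambda_u$ is generated by $\int_0^1U_t^{-1}\partial_u\lambda_u\,dt$, which lies in $\nn$.
\end{proof}

A section $\lambda\in\nn$ has a normal derivative $\nabla\lambda:V|_X\to\EE|_X$. Write $\lambda=\sum y^js_j$ locally, where the $y^j$ are linear fibre coordinates. Then \eqref{eq:leibniz} shows that $\cb{\lambda,s}|_X=A_\lambda(s|_X)$, where
\begin{equation}\label{eq:A}
A_\lambda(s)=-\nabla\lambda(s_V)+(\nabla\lambda)^*s .
\end{equation}
Here $s_V$ is the $V$-component of $s$ in \eqref{eq:decomp}, and $(\nabla\lambda)^*s\in N=V^*$ is the functional $v\mapsto\ip{\nabla\lambda(v),s}$. Consequently $\exp\lambda$ acts on $\EE|_X$ as $e^{-A_\lambda}$.

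\begin{lemma}\label{lem:linear}
Let $L$ be a transversal of $M$. Suppose $\lambda,\lambda'\in\nn$ have normal derivatives with values in $L\subset E$. Then on $\EE|_X$,
\[
\exp\lambda=1-A_\lambda,\qquad \exp\lambda\,\exp\lambda'=1-A_{\lambda+\lambda'}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:A}, both $A_\lambda$ and $A_{\lambda'}$ take values in $L\oplus N$. Both vanish on $L\oplus N$, because this subbundle has no $V$-component and is orthogonal to $L$. So any product of two of these operators is zero.
\end{proof}

\subsection{Construction of the transversal using a spray}

\begin{definition}
A \textbf{spray} for a transversal $L$ is a section $\lambda\in\nn$ with $\nabla\lambda=\sigma_L$.
\end{definition}

Sprays exist. A linear connection on $M^*$, with horizontal lift $\hor$, gives the \emph{standard spray}
\begin{equation}\label{eq:spray}
\lambda(y)=\big(\sigma_Ly,\ \hor_ya(\sigma_Ly)\big)\in E\times_{TX}TY=V^\perp.
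\end{equation}
Its normal derivative has no $V$-component, since horizontal lifts are tangent to the zero section.

\begin{theorem}\label{thm:exist}
For any transversal $L$ and any spray $\lambda$ for $L$, the subbundle
\[
K_\lambda=(\exp\lambda)(\MM)
\]
is a Dirac transversal of $\MM$ on a neighbourhood of $X$.
\end{theorem}

\begin{proof}
It is Dirac, being the image of a Dirac structure under a Courant automorphism. For $m\in M$ and $v\in V|_X$, Lemma~\ref{lem:linear} gives
\[
(\exp\lambda)(m+v)=(m+v)+(\sigma_Lv-\sigma_L^*m).
\]
The maps $\sigma_L:V\to L$ and $\sigma_L^*|_M:M\to N$ are isomorphisms. So $K_\lambda|_X$ is the graph of an isomorphism from $\MM|_X$ to its complement $L\oplus N$. Hence $K_\lambda\cap\MM=0$ along $X$, and therefore near $X$.
\end{proof}

\begin{definition}
The differential Gerstenhaber algebra $\GG(M)$ consists of the germs along $X$ of elements of $\Omega_\MM^{K_\lambda}$.
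\end{definition}

The inclusion $M\subset\MM|_X$ is a Lie algebroid morphism. Let $i^*:\GG(M)\to\Omega_M$ be the restriction of forms.

\begin{lemma}\label{lem:poincare}
The maps $p^*:\Omega_M\to\GG(M)$ and $i^*$ are quasi-isomorphisms of complexes, and $i^*p^*=1$.
\end{lemma}

\begin{proof}
The identity $i^*p^*=1$ is clear. Multiplication by $t\in[0,1]$ on $Y$ induces Lie algebroid endomorphisms $h_t$ of $\MM=M\times_{TX}TY$, with $h_1^*=1$ and $h_0^*=p^*i^*$. Let $\mathsf e\in\Gamma(V)$ be the Euler vector field. By Cartan's formula,
\[
H\alpha=\int_0^1t^{-1}h_t^*\iota_{\mathsf e}\alpha\,dt
\]
satisfies $d_\MM H+Hd_\MM=1-p^*i^*$ on every fibrewise star-shaped neighbourhood of $X$. Such neighbourhoods are cofinal.
\end{proof}

\subsection{Independence of the spray}

By a \emph{gauge transformation} we mean the time-one flow of a family of sections $\mu_u\in\nn\cap\Gamma(\MM)$. A gauge transformation $\Psi$ preserves $\MM$. For each transversal $K$ of $\MM$ it therefore induces a strict isomorphism $\Psi^*:\Omega_\MM^{\Psi(K)}\to\Omega_\MM^K$ on germs.

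\begin{lemma}\label{lem:moser}
Let $\Phi_u$ be an inner family such that $K_u=\Phi_u(\MM)$ is transverse to $\MM$ along $X$ for all $u\in[0,1]$. Then there is a gauge transformation $\Psi$ with $\Psi(K_0)=K_1$.
\end{lemma}

\begin{proof}
Since $[0,1]$ is compact, $\EE=\MM\oplus K_u$ for all $u$ on a single neighbourhood of $X$. Decompose the generator of $\Phi_u$ as $\nu_u=\mu_u+\kappa_u$, with $\mu_u\in\Gamma(\MM)$ and $\kappa_u\in\Gamma(K_u)$. Both summands lie in $\nn$. Let $\Psi_u$ be the flow of $\mu_u$.

The family $\Phi_u^{-1}\Psi_u\Phi_0$ starts at the identity. By Lemma~\ref{lem:inner} it is generated by $-\Phi_u^*\kappa_u$, which is a section of $\MM$. It therefore preserves $\MM$, and this says that $\Psi_u(K_0)=K_u$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\lambda_0,\lambda_1$ be sprays for any two transversals $L_0,L_1$. Then a gauge transformation carries $K_{\lambda_0}$ to $K_{\lambda_1}$. In particular, $\GG(M)$ depends up to isomorphism only on the pair $(E,M)$.
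\end{theorem}

\begin{proof}
The section $\lambda_u=(1-u)\lambda_0+u\lambda_1$ is a spray for the transversal $(1-u)L_0+uL_1$. The family $\exp\lambda_u$ is inner by Lemma~\ref{lem:inner}, and it satisfies the hypothesis of Lemma~\ref{lem:moser} by Theorem~\ref{thm:exist}.
\end{proof}

\subsection{Construction of the strict morphisms}

\begin{theorem}\label{thm:strict}
Let $L$ be a Dirac transversal of $M$.
\begin{enumerate}
\item[(a)] If $\lambda$ is a standard spray for $L$, then $K_\lambda$ lies over $L$. Hence $p^*:\Omega_M^L\to\Omega_\MM^{K_\lambda}$ is a strict injective quasi-isomorphism into the algebra of germs.
\item[(b)] For every surjective submersion $f:X'\to X$ there is a strict embedding $\Omega_M^L\to\GG(f^!M)$. It is a quasi-isomorphism if $f$ has contractible fibres.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:spray}, $\lambda$ is a section of the Dirac structure $p^!L$, so $\exp\lambda$ preserves $p^!L$. Since $V\subset\MM\cap p^!L$, we get
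\[
(\exp\lambda)(V)\subset K_\lambda\cap p^!L\subset K_\lambda\cap V^\perp.
\]
The two outer bundles both have rank $\rk M$, so all three coincide. Thus $\varpi_p$ maps $K_\lambda\cap V^\perp$ into $L$, and by rank onto $L$. Now apply Lemmas~\ref{lem:over} and~\ref{lem:poincare}.

(b) Put $E'=f^!E$ and $M'=f^!M$. Let $p':Y'\to X'$ and $\MM'$ be the objects constructed above for $(E',M')$, and put $h=f\circ p'$. We look for a Dirac transversal of $\MM'=h^!M$ which lies over $L$ with respect to $h$.

Choose a transversal $L'$ of $M'$ lying over $L$. Split it as $L'=B\oplus C$, where $B=L'\cap V_f^\perp\subset f^!L$. Identify $Y'$ with $B\oplus C$ using $\sigma_{L'}$, and choose a direct sum connection. The standard spray for $L'$ is then $\beta+\gamma$, where for $y=(b,c)$
\[
\beta(y)=\big(b,\hor_ya(b)\big),\qquad \gamma(y)=\big(c,\hor_ya(c)\big).
\]
Consider the inner family
\[
\Phi_u=\exp(\beta+u\gamma)\,\exp\big((1-u)\gamma\big).
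\]
The normal derivatives of $\beta$ and $\gamma$ take values in $L'$. By Lemma~\ref{lem:linear}, $\Phi_u$ acts along $X'$ as $1-A_{\beta+\gamma}$ for every $u$. So by Theorem~\ref{thm:exist}, each $\Phi_u(\MM')$ is transverse to $\MM'$ along $X'$. By Lemma~\ref{lem:moser}, the Dirac transversal
\[
K'=\Phi_0(\MM')=\exp\beta\,\exp\gamma\,(\MM')
\]
is related to $K_{\beta+\gamma}$ by a gauge transformation. Its algebra of germs is therefore isomorphic to $\GG(M')$.

It remains to see that $K'$ lies over $L$. Let $q:Y'\to C$ be the projection. Its vertical bundle $V_q$ has rank $\rk B=\rk M$, and
\[
V_q\subset V_h\subset\MM'\cap h^!L.
\]
Because the connection is a direct sum, $\gamma$ projects under $q$ to a section of the pull-back of $E'$ to $C$. Sections of $V_q$ project to zero, so (P) gives $\cb{\gamma,\Gamma(V_q)}\subset\Gamma(V_q)$. Thus $\exp\gamma$ preserves $V_q$. Also $\beta$ is a section of the Dirac structure $h^!L$, so $\exp\beta$ preserves $h^!L$. Hence
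\[
(\exp\beta)(V_q)\subset K'\cap h^!L\subset K'\cap V_h^\perp .
\]
The outer bundles again have rank $\rk M$, and we conclude as in (a).

By Lemma~\ref{lem:over}, $h^*=p'^*f^*$ is strict. It is injective because $f$ is surjective. If the fibres of $f$ are contractible, it is a quasi-isomorphism by Lemma~\ref{lem:poincare} and Crainic's theorem.
\end{proof}

\section{Comparison with the canonical $L_\infty$ map}\label{sec:compare}

Fix a spray, let $K$ be its Dirac transversal, and realize $\GG(M)$ as the germs in $\Omega_\MM^K$. For each transversal $L$ of $M$, choose a transversal $\wt L$ of $\MM$ such that
\begin{equation}\label{eq:adapted}
\wt L\text{ lies over }L,\qquad \wt L|_X=L\oplus N.
\end{equation}
Both conditions are pointwise affine, and both hold for $L\times T^*F$ in a local trivialization $X\times F$ of $M^*$. So $\wt L$ exists.

\begin{lemma}\label{lem:restrict}
The map $i^*:\Omega_\MM^{\wt L}\to\Omega_M^L$ is strict.
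\end{lemma}

\begin{proof}
Suppose $s,s'$ take values in $N^\perp=E\oplus N$ along $X$, with $E$-components $e,e'$. Then $a(s)$ is tangent to $X$ and restricts to $a(e)$. Moreover $\cb{s,s'}|_X$ lies in $N^\perp$ and has $E$-component $\cb{e,e'}$. This is immediate in a local trivialization for sections pulled back from $E$. By \eqref{eq:leibniz} and \eqref{eq:A}, adding to $s$ or $s'$ a section which takes values in $N$ along $X$ changes the bracket along $X$ only by an element of $N$.

A $1$-form $\xi\in\Gamma(\wt L)$ takes values in $L\oplus N$ along $X$, and its $E$-component is $i^*\xi$. Since $N$ is orthogonal to $N^\perp$, it follows that $i^*$ respects each expression in \eqref{eq:brackets}.
\end{proof}

\begin{lemma}\label{lem:gauge}
A gauge transformation $\Psi$ satisfies $i^*\Psi^*=i^*$ and $\Psi(\wt L)|_X=\wt L|_X$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $A_\mu(N^\perp)\subset N$ for every $\mu\in\nn$. So $\Psi$ preserves $N^\perp$ and $N$, and induces the identity on $N^\perp/N=E$. It therefore preserves $L\oplus N$. It also preserves $\MM|_X\cap N^\perp=M$, which injects into $N^\perp/N$. Hence it fixes $M$ pointwise.
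\end{proof}

For each $L$, choose a standard spray and let $K_L$ be its Dirac transversal. By Theorem~\ref{thm:unique}, we may choose a gauge transformation $\Psi_L$ with $\Psi_L(K)=K_L$. Define
\[
j_L=\Psi_L^*\circ T_{\wt L}^{K_L}\circ p^*:\Omega_M^L\to\GG(M),\qquad
r_L=i^*\circ T_K^{\wt L}:\GG(M)\to\Omega_M^L.
\]

\begin{theorem}\label{thm:factor}
The maps $j_L$ and $r_L$ are $L_\infty$-quasi-isomorphisms, and
\[
r_{L'}\circ j_L=T_L^{L'}
\]
for all transversals $L,L'$. The map $j_L$ is strict if and only if $L$ is Dirac, and in that case $j_L=\Psi_L^*p^*$.
\end{theorem}

\begin{proof}
Both maps are $L_\infty$ morphisms by Proposition~\ref{prop:T} and Lemmas~\ref{lem:over} and~\ref{lem:restrict}. Their linear parts $\Psi_L^*p^*$ and $i^*$ are quasi-isomorphisms by Lemma~\ref{lem:poincare}.

Write $\Psi=\Psi_L$. Proposition~\ref{prop:T}(b),(c) and Lemma~\ref{lem:gauge} give
\[
r_{L'}\Psi^*=i^*\,T_K^{\wt L'}\,\Psi^*
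=i^*\,\Psi^*\,T_{K_L}^{\Psi(\wt L')}
=i^*\,T_{\wt L'}^{\Psi(\wt L')}\,T_{K_L}^{\wt L'}
=i^*\,T_{K_L}^{\wt L'}.
\]
The last step uses that the bivector relating $\wt L'$ to $\Psi(\wt L')$ vanishes on $X$. By \eqref{eq:adapted}, the bivector relating $\wt L$ to $\wt L'$ restricts on $X$ to the one relating $L$ to $L'$. Applying Proposition~\ref{prop:T}(b),(c) again,
\[
r_{L'}j_L=i^*\,T_{\wt L}^{\wt L'}\,p^*=T_L^{L'}\,i^*p^*=T_L^{L'}.
\]

If $L$ is Dirac, then $K_L$ lies over $L$ by Theorem~\ref{thm:strict}(a), and so does $\wt L$. The bivector relating them is therefore sent to zero by $\varpi_p$. By Proposition~\ref{prop:T}(c), $T_{\wt L}^{K_L}p^*=p^*$, so $j_L=\Psi_L^*p^*$ is strict. Conversely, suppose $j_L$ is strict. It is injective and $\GG(M)$ has no ternary bracket, so $m_3=0$ in $\Omega_M^L$. Hence $L$ is Dirac.
\end{proof}

This completes the proof of the theorem stated in the introduction.

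\section{Examples}\label{sec:examples}

\subsection{Morita equivalence and Poisson structures}

\begin{corollary}\label{cor:morita}
For $k=1,2$, let $M_k\subset E_k$ be a Dirac structure over $X_k$ with a transversal $L_k$. Suppose that $f_k:Z\to X_k$ are surjective submersions with contractible fibres, and that
\[
(f_1^!E_1,f_1^!M_1)\cong(f_2^!E_2,f_2^!M_2).
\]
Then $\Omega_{M_1}^{L_1}$ and $\Omega_{M_2}^{L_2}$ are $L_\infty$-quasi-isomorphic. If $L_1$ and $L_2$ are Dirac, both algebras embed strictly and quasi-isomorphically in the same differential Gerstenhaber algebra $\GG(f_1^!M_1)$.
\end{corollary}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:over} and Crainic's theorem to transversals lying over $L_1$ and $L_2$, and compare these by Proposition~\ref{prop:T}. The second statement is Theorem~\ref{thm:strict}(b).
\end{proof}

For instance, let $(X_1,\pi_1)\leftarrow(S,\omega)\to(X_2,-\pi_2)$ be a dual pair of Poisson manifolds whose legs are surjective submersions with contractible fibres. The pull-backs to $S$ of the graphs of $\pi_1$ and $\pi_2$ differ by the Courant automorphism $e^{\pm\omega}$ \cite{FrMa}. Take $L_k=TX_k$. Then the two Poisson complexes of multivector fields, with their wedge products and Schouten brackets, are quasi-isomorphic subalgebras of one differential Gerstenhaber algebra.

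\begin{remark}
For $M=TX$ and $L$ the graph of a Poisson structure, the standard spray is the sum of a Poisson spray and the tautological $1$-form $\theta$ on $T^*X$. If $\varphi_t$ is the flow of the Poisson spray, then $K_\lambda$ is the graph of $\int_0^1(\varphi_t)_*d\theta\,dt$. Up to conventions, Theorems~\ref{thm:exist} and~\ref{thm:strict}(a) thus reduce to the realization theorem of \cite{CrMa}. Comparing with $\pi=0$ recovers the formality of the Koszul bracket \cite{ShTa,FM}.
\end{remark}

\subsection{Stable Dirac transversals}

\begin{theorem}\label{thm:stable}
Let $M\subset E$ be a Dirac structure of rank $r$ over a manifold $X$ of dimension $n$. For every $N\ge r+2n$, the Dirac structure $M\times T\RR^N\subset E\times\TT\RR^N$ has a Dirac transversal defined on all of $X\times\RR^N$.
\end{theorem}

\begin{proof}
Taking products with $T^*\RR$, we may assume that $N=r+2n$. Let $K$ be a Dirac transversal of $\MM$ on a neighbourhood $U\subset M^*$ of the zero section. A vector bundle of rank $k$ on $X$ is generated by $k+n$ sections. So there is a vector bundle $W\to X$ of rank $n$ such that $M^*\oplus TX\oplus W$ is trivial.

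Regard $W$ as a manifold, and consider the submersion
\[
g:U\times W\to X,\qquad g(y,w)=p(y).
\]
Then $g^!M=\MM\times TW$ has the Dirac transversal $K\times T^*W$. The map $x\mapsto(0_x,0_x)$ is a section of $g$. Along it, the vertical bundle of $g$ is $M^*\oplus TX\oplus W\cong X\times\RR^N$.

The fibrewise exponential map of a Riemannian metric, preceded by a fibrewise radial contraction, gives an open embedding $X\times\RR^N\to U\times W$ commuting with the projections to $X$. This embedding identifies the restriction of $(g^!E,g^!M)$ with $(E\times\TT\RR^N,M\times T\RR^N)$. Restrict $K\times T^*W$ along it.
\end{proof}

In particular, every example without a Dirac transversal in \cite{ARZ} acquires one after this stabilization. The simplest is $M=T^*X$ in the Courant algebroid twisted by a non-exact $3$-form $H$. Here $Y=TX$, and a standard spray is a geodesic spray. The leaves of $K_\lambda$ are the images of the fibres of $TX$ under the time-one geodesic flow, and $p^*H$ is exact on each of them.

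\subsection{Quasi-Poisson groupoids}

A quasi-Poisson groupoid $(\mathcal G,\Pi,\Lambda)$ with Lie algebroid $A$ consists of a multiplicative bivector field $\Pi$ and a section $\Lambda\in\Gamma(\wedge^3A)$ measuring the failure of $\Pi$ to be Poisson \cite{ILX}. It is a Poisson groupoid when $\Lambda=0$.

We use the following facts from \cite{ILX,Roy1}. The induced Lie quasi-bialgebroid has a double $E=A\oplus A^*$, in which $A$ is Dirac and the transversal $A^*$ has ternary bracket $\pm\Lambda$. Twisting by $t\in\Gamma(\wedge^2A)$ gives a new quasi-Poisson structure with bivector $\Pi+\overrightarrow t-\overleftarrow t$. On the double, it replaces $A^*$ by the graph of $\pm t$.

\begin{corollary}
Every quasi-Poisson groupoid is Morita equivalent, in the sense of \cite{BCLX}, to a Poisson groupoid.
\end{corollary}

\begin{proof}
Give the product of $\mathcal G$ with the pair groupoid of $\RR^N$ the structure $(\Pi\oplus0,\Lambda)$. Its double is $E\times\TT\RR^N$, with Dirac structure $A\times T\RR^N$. For large $N$, Theorem~\ref{thm:stable} gives a Dirac transversal. This transversal is the graph of a bivector over $A^*\times T^*\RR^N$, and the corresponding twist has $\Lambda=0$.

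The projection to $\mathcal G$ is a Morita morphism of Lie groupoids. After the twist is undone, it maps the quasi-Poisson structure to $(\Pi,\Lambda)$. It is therefore a Morita morphism of quasi-Poisson groupoids.
\end{proof}

\subsection{Lie quasi-bialgebras and the number of extra dimensions}

When $X$ is a point, Theorem~\ref{thm:exist} applies to any Lagrangian subalgebra $\mathfrak g$ of a quadratic Lie algebra $\mathfrak d$. It makes $\mathfrak g\times TU$ into a Lie bialgebroid with double $\mathfrak d\times\TT U$, where $U$ is a neighbourhood of $0$ in $\mathfrak g^*$. In general the dimension of $U$ cannot be much reduced.

\begin{theorem}\label{thm:sharp}
For every $r\ge1$ there is a quadratic Lie algebra $\mathfrak d$ with an $r$-dimensional Lagrangian subalgebra $\mathfrak g$ having the following property. If $Z$ is a nonempty manifold and $\mathfrak g\times TZ\subset\mathfrak d\times\TT Z$ has a Dirac transversal, then $\dim Z>r-\sqrt{6r}$.
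\end{theorem}

\begin{proof}
Let $\mathfrak g=\RR^r$ and $\phi\in\wedge^3\mathfrak g$. Give $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ its natural pairing, and the bracket for which $\mathfrak g$ is central and $[\xi,\eta]=\phi(\xi,\eta,\cdot)$ for $\xi,\eta\in\mathfrak g^*$. This is a quadratic Lie algebra.

Let $K$ be a Dirac transversal of $\mathfrak g\times TZ$. It is a graph over $\mathfrak g^*\times T^*Z$. So each $\xi\in\mathfrak g^*$ determines a section
\[
s_\xi=\xi+u_\xi+v_\xi
\]
of $K$, linear in $\xi$, where $u_\xi:Z\to\mathfrak g$ and $v_\xi$ is a vector field. Fix $z\in Z$ and put $S=\{\xi:v_\xi(z)=0\}$. Then $\dim S\ge r-\dim Z$.

For $\xi,\eta,\zeta\in S$, expand $\ip{\cb{s_\xi,s_\eta},s_\zeta}$ in a constant local frame using \eqref{eq:leibniz}. Each term containing a derivative is a derivative along $v_\xi$, $v_\eta$ or $v_\zeta$, and so vanishes at $z$. Since $K$ is Dirac, we obtain
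\[
0=\ip{\cb{s_\xi,s_\eta},s_\zeta}(z)=\phi(\xi,\eta,\zeta).
\]
Thus $\phi$ vanishes on $S$.

It remains to choose $\phi$. The pairs consisting of an $m$-dimensional subspace $S\subset\mathfrak g^*$ and a $3$-form vanishing on $S$ form a manifold of dimension
\[
\binom r3+m(r-m)-\binom m3 .
\]
This is less than $\binom r3$ when $(m+1)(m+2)>6r$, and in particular when $m\ge\sqrt{6r}$. By Sard's theorem, almost every $\phi$ vanishes on no subspace of dimension at least $\sqrt{6r}$. For such $\phi$ we get $r-\dim Z<\sqrt{6r}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev, E. Meinrenken, \textit{Clifford algebras and the classical dynamical Yang--Baxter equation.} Math. Res. Lett. 10 (2003), 253--268.

\bibitem{ARZ} T. Ariel, R. Rubio, M. Zambon, \textit{On the Dirac complement problem.} arXiv:2607.15428.

\bibitem{BCSX} R. Bandiera, Z. Chen, M. Sti\'enon, P. Xu, \textit{Shifted derived Poisson manifolds associated with Lie pairs.} arXiv:1712.00665.

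\bibitem{BSX} R. Bandiera, M. Sti\'enon, P. Xu, \textit{Polyvector fields and polydifferential operators associated with Lie pairs.} arXiv:1901.04602.

\bibitem{BCLX} F. Bonechi, N. Ciccoli, C. Laurent-Gengoux, P. Xu, \textit{Shifted Poisson structures on differentiable stacks.} arXiv:1803.06685.

\bibitem{BLM} H. Bursztyn, H. Lima, E. Meinrenken, \textit{Splitting theorems for Poisson and related structures.} arXiv:1605.05386.

\bibitem{CaSch} A. Cattaneo, F. Sch\"atz, \textit{Equivalences of higher derived brackets.} J. Pure Appl. Algebra 212 (2008), 2450--2460.

\bibitem{Cr} M. Crainic, \textit{Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes.} Comment. Math. Helv. 78 (2003), 681--721.

\bibitem{CrMa} M. Crainic, I. M\u{a}rcu\c{t}, \textit{On the existence of symplectic realizations.} J. Symplectic Geom. 9 (2011), 435--444.

\bibitem{CuSch} M. Cueca, J. Schnitzer, \textit{Deformations of Lagrangian $NQ$-submanifolds.} arXiv:2309.05580.

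\bibitem{FM} D. Fiorenza, M. Manetti, \textit{Formality of Koszul brackets and deformations of holomorphic Poisson manifolds.} Homology Homotopy Appl. 14 (2012), no. 2, 63--75.

\bibitem{FrZa} Y. Fr\'egier, M. Zambon, \textit{Simultaneous deformations and Poisson geometry.} Compos. Math. 151 (2015), 1763--1790.

\bibitem{FrMa} P. Frejlich, I. M\u{a}rcu\c{t}, \textit{On dual pairs in Dirac geometry.} arXiv:1602.02700.

\bibitem{GMS} M. Gualtieri, M. Matviichuk, G. Scott, \textit{Deformation of Dirac structures via $L_\infty$ algebras.} arXiv:1702.08837.

\bibitem{ILX} D. Iglesias-Ponte, C. Laurent-Gengoux, P. Xu, \textit{Universal lifting theorem and quasi-Poisson groupoids.} J. Eur. Math. Soc. 14 (2012), 681--731.

\bibitem{LBM} D. Li-Bland, E. Meinrenken, \textit{Courant algebroids and Poisson geometry.} arXiv:0811.4554.

\bibitem{LWX} Z.-J. Liu, A. Weinstein, P. Xu, \textit{Manin triples for Lie bialgebroids.} J. Differential Geom. 45 (1997), 547--574.

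\bibitem{LiuXu} Z.-J. Liu, P. Xu, \textit{Dirac structures and dynamical $r$-matrices.} arXiv:math/9903119.

\bibitem{PP} S. Parmentier, R. Pujol, \textit{Quasi-bialgebras and dynamical $r$-matrices.} arXiv:math/0407382.

\bibitem{Pri} J. P. Pridham, \textit{An outline of shifted Poisson structures and deformation quantisation in derived differential geometry.} arXiv:1804.07622.

\bibitem{Roy} D. Roytenberg, \textit{On the structure of graded symplectic supermanifolds and Courant algebroids.} Contemp. Math. 315 (2002), 169--185.

\bibitem{Roy1} D. Roytenberg, \textit{Quasi-Lie bialgebroids and twisted Poisson manifolds.} Lett. Math. Phys. 61 (2002), 123--137.

\bibitem{Sev} P. \v{S}evera, \textit{Letters to Alan Weinstein about Courant algebroids.} arXiv:1707.00265.

\bibitem{ShTa} G. Sharygin, D. Talalaev, \textit{On the Lie-formality of Poisson manifolds.} J. K-Theory 2 (2008), 361--384.

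\bibitem{Tor} A. G. Tortorella, \textit{The deformation $L_\infty$ algebra of a Dirac--Jacobi structure.} arXiv:2111.07467.

\bibitem{Vor} Th. Voronov, \textit{Higher derived brackets for arbitrary derivations.} Travaux Math\'ematiques XVI (2005), 163--186.

\end{thebibliography}
\end{document}
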